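\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Diameter and Sobolev estimates in K\"ahler geometry]{Diameter and Sobolev estimates in K\"ahler geometry: \\ {\small a direct proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the diameter, Sobolev, heat kernel and eigenvalue estimates of Guo, Phong, Song and Sturm for singular K\"ahler metrics of bounded entropy. The Sobolev inequality comes from one application of Yau's theorem and one integration by parts. The proof uses no Green's function, no $L^\infty$ estimate of Ko\l odziej type, and no smoothing of the singular metric. It gives the optimal Sobolev exponent.
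\end{abstract}

\maketitle

\section{Introduction}

Uniform control of the Sobolev constant and of the spectrum of a Riemannian manifold is traditionally obtained from a lower bound on the Ricci curvature. Guo, Phong, Song and Sturm \cite{GPSS1, GPSS2, GPSS3} discovered that for K\"ahler metrics an integral bound on the volume form is enough, that it also bounds the diameter, and that the underlying space may be singular. Their work rests on Yau's solution of the complex Monge-Amp\`ere equation \cite{Y}, on Ko\l odziej's $L^\infty$ estimate \cite{K}, and on the method of auxiliary equations \cite{CC, GPT, GPS}. This note gives a simpler proof of the main theorem of \cite{GPSS3}.

\smallskip

We first fix the setting. Let $(Y,\theta)$ be a compact connected K\"ahler manifold of dimension $n$. Let $\omega$ be a closed positive $(1,1)$-current on $Y$ such that
\begin{equation}\label{setting}
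\begin{gathered}
\text{$[\omega]$ is nef, $\omega$ has bounded local potentials, and}\\
\text{$\omega$ is a smooth K\"ahler metric on $U=Y\setminus Z$,}
\end{gathered}
\end{equation}
where $Z$ is a proper analytic subset, possibly empty. By \cite{BT}, the measure $\omega^n$ has total mass $V_\omega=[\omega]^n$ and does not charge $Z$. Hence
$$\mu=V_\omega^{-1}\omega^n=e^F\theta^n$$
is a probability measure on $U$. For fixed $p>n$ and $A,K>0$, the quantitative hypotheses are
\begin{equation}\label{bounds}
[\omega]\cdot[\theta]^{n-1}\le A,\qquad \mathcal{N}_p(\omega):=\int_U|F|^p\,d\mu\le K.
\end{equation}
We write $\|\cdot\|_r$ for the norm of $L^r(\mu)$, and
$$\overline u=\int_U u\,d\mu,\qquad \cE(u)=\int_U|\nabla u|_\omega^2\,d\mu.$$
The space $W^{1,2}(U)$ consists of all $u\in W^{1,2}_{loc}(U)$ with $\|u\|_2^2+\cE(u)<\infty$. Two exponents $q>1$ and $\nu>n$ are defined by
\begin{equation}\label{exponents}
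\frac1q=1-\frac1n+\frac1p,\qquad \nu=\frac{q}{q-1}=\frac{np}{p-n}.
\end{equation}

The proofs of the Sobolev inequality that we know all pass through the Green's function of smooth metrics. In \cite{GPSS1, GPSS2, GPSS3}, the uniform $L^\infty$ estimate for the Monge-Amp\`ere equation gives a mean value inequality, and then a $C^0$ estimate for the Laplace equation. These lead to integral bounds for the Green's function and its gradient, from which the Sobolev inequality follows. Singular metrics are reached by approximation. Guedj and T\^o \cite{GT} found another proof of the $C^0$ estimate and let the complex structure vary. Vu \cite{Vu} and Nguyen and Vu \cite{NV} built on these Sobolev inequalities to treat more general currents. For smooth metrics, W.~Zhang and Y.~Zhang \cite{ZZ} recently reached the exponent $q$ in (\ref{exponents}), which is optimal, through a weak type bound for the Green's function.

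We prove the Sobolev inequality first, directly for the singular metric.

\begin{proposition}\label{mainprop}
If $\omega$ satisfies (\ref{setting}) and (\ref{bounds}), there is $C=C(Y,\theta,p,A,K)$ such that
$$\|u-\overline u\|_{2q}^2\le C\,\cE(u)\qquad\text{for all } u\in W^{1,2}(U).$$
\end{proposition}

The idea is as follows. If $u$ lives on at most half of the volume, Yau's theorem produces an $\omega$-plurisubharmonic function $\psi\le0$ whose Laplacian dominates a power of $u$ on the support of $u$. Integrating $\Delta\psi$ against $u^2/(1-\psi)$ gives the Sobolev inequality with constant $CM$, where $M$ bounds the $L^p$ norms of the functions $1-\psi$. The heat kernel estimate that follows from this inequality then shows that $M\le C+M/2$.

We now recall the class of currents in \cite{GPSS3}.

\begin{definition}\label{defak}
Let $X$ be a connected compact normal K\"ahler space of dimension $n$, let $\pi:Y\to X$ be a log resolution, and let $\theta_Y$ be a K\"ahler metric on $Y$. For $p>n$, a semi-K\"ahler current $\omega$ on $X$ belongs to $\mathcal{AK}(X,\theta_Y,n,p,A,K)$ if
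\begin{enumerate}
\item its class is K\"ahler and its local potentials are bounded;
\item $[\pi^*\omega]\cdot[\theta_Y]^{n-1}\le A$ and $V_\omega=[\omega]^n\ge A^{-1}$;
\item $\mathcal{N}_p(\pi^*\omega)\le K$, the entropy being taken relative to $\theta_Y$;
\item $\log\big((\pi^*\omega)^n/(V_\omega\theta_Y^n)\big)$ has log type analytic singularities in the sense of \cite[Definition 7.2]{GPSS2}.
\end{enumerate}
\end{definition}

Condition (4) enters only through the definition of the associated metric measure space \cite[Section 3]{GPSS2}. It makes $\omega$ a smooth K\"ahler metric outside a proper analytic subset $S$ containing the singularities of $X$. Then $(\overline X,d)$ is the metric completion of $(X\setminus S,\omega)$, and $\omega^n$ is extended by zero. The space $W^{1,2}(\overline X,d,\omega^n)$ is $W^{1,2}(X\setminus S)$, and $\Delta_\omega$ is the self-adjoint operator of the Dirichlet form on this space. The heat kernel $H(x,y,t)$ is a smooth function of $x,y\in X\setminus S$. At the remaining points of $\overline X$, which form a null set, we read it as an upper limit, so that upper bounds hold for any choice of limiting values.

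\begin{theorem}[{\cite[Theorem 1.1]{GPSS3}}]\label{mainthm}
Let $q$ be given by (\ref{exponents}). There are $C,c>0$, depending only on $X,\theta_Y,n,p,A,K$, such that the following hold for every $\omega\in\mathcal{AK}(X,\theta_Y,n,p,A,K)$.
\begin{enumerate}
\item The space $(\overline X,d)$ is compact, and $\textnormal{diam}(\overline X,d)\le C$.
\item Every $u\in W^{1,2}(\overline X,d,\omega^n)$ satisfies
$$\Big(\int_{\overline X}|u|^{2q}\omega^n\Big)^{1/q}\le C\Big(\int_{\overline X}|\nabla u|^2\omega^n+\int_{\overline X}u^2\omega^n\Big).$$
\item For all $x\in\overline X$ and $t>0$,
$$H(x,x,t)\le\frac1{V_\omega}+\frac{C}{V_\omega}\,t^{-\frac q{q-1}}.$$
\item The spectrum of $-\Delta_\omega$ is discrete, and its eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ satisfy $\lambda_k\ge c\,k^{\frac{q-1}q}$.
\end{enumerate}
\end{theorem}

The lower bound on $V_\omega$ is needed only to pass from $\mu$ to $\omega^n$ in (2). Thus (1), (3), (4) and Proposition \ref{mainprop} also cover collapsing metrics. The $C^0$ estimate for the Laplace equation, which is the key step in \cite{GPSS3, GT}, becomes a consequence (Corollary \ref{laplace}).

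Several ingredients are borrowed. Comparing the Laplacian with an auxiliary Monge-Amp\`ere equation through the arithmetic-geometric mean inequality is the method of \cite{CC, GPT, GPS}, and a set of at most half the volume is also used in \cite{GPSS3}. Taking a power of the test function as the right-hand side is familiar from transport proofs of the Euclidean Sobolev inequality \cite{CNV}. The integration by parts is the classical supersolution argument of Picone and Barta \cite{Ba}, and the use of a barrier along $Z$ is Tsuji's trick \cite{Ts}. The passage from a Sobolev inequality to heat kernel, eigenvalue and volume bounds is classical \cite{Na, CL, He}, and we include it for completeness. The steps that we have not found in the literature are Lemma \ref{sobolev} and the absorption argument at the end of Section \ref{secprop}.

\section{Proof of Proposition \ref{mainprop}}\label{secprop}

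The letters $C,c$ denote positive constants that depend only on $Y,\theta,p,A,K$. We put $\Delta u=\mathrm{tr}_\omega\ddbar u$, and scale the Riemannian metric of $\omega$ so that $\Delta$ is its Laplacian. Other conventions change only the constants.

Write $\omega=\chi+\ddbar\varphi$, where $\chi$ is $\theta$-harmonic and $\sup_Y\varphi=0$. The function $\varphi$ is bounded, and it is smooth on $U$. Since $\omega$ is positive and has mass at most $A$, its pairing with any fixed closed form is uniformly bounded. By Poincar\'e duality, $[\omega]$ lies in a bounded subset of $H^{1,1}(Y,\mathbb R)$. Hence $\chi\le B\theta$ with $B=B(Y,\theta,A)$.

We use three standard facts from K\"ahler geometry.

\begin{enumerate}
\item[(a)] (Yau \cite{Y}.) Given a smooth positive volume form $\Omega$ on $Y$, every K\"ahler class contains a K\"ahler form whose $n$-th power is a constant multiple of $\Omega$.

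\item[(b)] (H\"ormander, Tian \cite{Ti}; see also \cite[Chapter 8]{GZ}.) There are $\alpha,C>0$, depending only on $Y,\theta,B$, such that $\int_Ye^{-\alpha\phi}\theta^n\le C$ for every $B\theta$-plurisubharmonic $\phi$ with $\sup_Y\phi=0$.

\item[(c)] (Kodaira's lemma, in the form of \cite[Theorems 0.5 and 3.2, Lemma 2.1]{DP}.) A nef class of positive volume contains a K\"ahler current that is smooth outside a proper analytic subset. Every proper analytic subset is the polar set of a quasi-plurisubharmonic function that is smooth on its complement.
\end{enumerate}

Fact (c) is used only qualitatively, to handle $Z$. Let $\chi+\ddbar\rho_0$ be the K\"ahler current in (c), and enlarge $Z$ to contain its singularities. Let $\rho_1$ be a function as in (c) with polar set $Z$. For small $\tau>0$, the function $\sigma=\rho_0+\tau\rho_1-\varphi$ is smooth on $U$ and, after adding a constant, satisfies
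\begin{equation}\label{barrier}
\omega+\ddbar\sigma\ge\varepsilon\theta \ \text{ on } U,\qquad \sup_U\sigma=0,\qquad \sigma\to-\infty\ \text{ along } Z,
\end{equation}
for some $\varepsilon>0$. No estimate will depend on $\varepsilon$ or $\sigma$. If $\omega$ is a K\"ahler metric on all of $Y$, one simply takes $Z=\emptyset$ and $\sigma=0$.

The functions $\eta_k=(1+\sigma/k)_+$ are Lipschitz, have compact support in $U$, and increase to $1$. Since $\Delta\sigma\ge-n$,
\begin{equation}\label{cutoff}
\cE(\eta_k)=\frac1k\int_U\langle\nabla\eta_k,\nabla\sigma\rangle\,d\mu=-\frac1k\int_U\eta_k\Delta\sigma\,d\mu\le\frac nk.
\end{equation}
So $\eta_ku\to u$ in $W^{1,2}(U)$ whenever $u\in W^{1,2}(U)$ is bounded. By truncation and mollification, $C_c^\infty(U)$ is dense in $W^{1,2}(U)$ (compare \cite[Section 8]{GPSS2}). In particular, enlarging $Z$ has not changed $W^{1,2}$, and therefore has not changed the Laplacian or its heat kernel. Nor has it changed the metric completion, since the removed set has real codimension at least two.

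Let $P_t=e^{t\Delta}$ be the semigroup of the form $\cE$ on $W^{1,2}(U)$. By the density just proved, it is the usual Dirichlet heat semigroup of the manifold $U$. Thus it has a smooth symmetric kernel $h(x,y,t)\ge0$ with respect to $\mu$, with $h(x,\cdot,t)\in L^2(\mu)$, and $P_tu\to u$ locally uniformly as $t\to0$ for bounded continuous $u$ \cite[Chapter 7]{Gr}. Since $\cE(1)=0$, we have $P_t1=1$.

Let $\cP$ be the set of $\psi\in C^\infty(U)$ such that
$$\omega+\ddbar\psi\ge0,\qquad\sup_U\psi=0,\qquad\psi\to-\infty\ \text{ along }Z.$$
It contains $\sigma$. We define
$$M=1+\sup_{\psi\in\cP}\|\psi\|_p.$$
The next lemma is the only place where the entropy bound is used.

\begin{lemma}\label{entropy}
We have $M<\infty$, and $\|\psi-\overline\psi\|_p\le C$ for all $\psi\in\cP$.
\end{lemma}

\begin{proof}
Let $\phi$ be $\chi$-plurisubharmonic on $Y$ with $\sup_Y\phi=0$. Distinguishing whether or not $F\ge\alpha|\phi|/2$, we get
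$$|\phi|^pe^F\le(2/\alpha)^p|F|^pe^F+|\phi|^pe^{\alpha|\phi|/2}.$$
Hence $\|\phi\|_p\le C$ by (\ref{bounds}) and (b). If $\psi\in\cP$, then $\psi+\varphi$ extends to a $\chi$-plurisubharmonic function on $Y$, whose supremum $a$ lies in $[-\|\varphi\|_\infty,0]$. Therefore
$$\|\psi-a\|_p\le\|\psi+\varphi-a\|_p+\|\varphi\|_p\le C,$$
and both claims follow.
\end{proof}

\begin{lemma}\label{yau}
Let $f\ge0$ be bounded and upper semicontinuous, with compact support in $U$ and $\|f\|_n<1$. Then some $\psi\in\cP$ satisfies $\Delta\psi\ge n(f-1)$ on $U$.
\end{lemma}

\begin{proof}
By upper semicontinuity, there is a smooth positive volume form $\Omega$ on $Y$ with $\Omega\ge f^n\omega^n$ and $\int_Y\Omega<V_\omega$. For $s>0$ the class $[\chi+s\varepsilon\theta]$ is K\"ahler, so (a) gives a K\"ahler form
$$\omega_s=\chi+s\varepsilon\theta+\ddbar\phi_s,\qquad\omega_s^n=c_s\Omega,$$
with $\phi_s\in C^\infty(Y)$. As $s\to0$ we have $c_s\to V_\omega/\int_Y\Omega>1$. Fix $s$ with $c_s\ge(1+s)^n$, and let
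$$\psi=\frac{\phi_s-\varphi+s\sigma}{1+s}+\text{const},\qquad\sup_U\psi=0.$$
By (\ref{barrier}), $\omega+\ddbar\psi\ge\omega_s/(1+s)$ on $U$. Hence $\psi\in\cP$ and $(\omega+\ddbar\psi)^n\ge f^n\omega^n$. The arithmetic-geometric mean inequality gives $n+\Delta\psi\ge nf$.
\end{proof}

\begin{lemma}\label{sobolev}
For all $u\in W^{1,2}(U)$ we have $\|u-\overline u\|_{2q}^2\le CM\,\cE(u)$.
\end{lemma}

\begin{proof}
Suppose first that $u\ge0$ is Lipschitz, with compact support $L\subset U$ and $\mu(L)\le\frac12$. Normalize $\|u\|_{2q}=1$, and set
$$f=\mathbf 1_L+\delta u^{2q/n},\qquad\delta=\tfrac12\big(1-2^{-1/n}\big).$$
Then $\|f\|_n\le2^{-1/n}+\delta<1$. Take $\psi$ from Lemma \ref{yau} and put $w=1-\psi$, so that
$$w\ge1,\qquad\|w\|_p\le M,\qquad-\Delta w\ge n\delta u^{2q/n}\ \text{ on }L.$$
Integrating the pointwise inequality
$$\Big\langle\nabla\frac{u^2}{w},\nabla w\Big\rangle=|\nabla u|^2-\Big|\nabla u-\frac uw\nabla w\Big|^2\le|\nabla u|^2$$
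by parts, we obtain
$$\cE(u)\ge\int_U\frac{u^2}{w}(-\Delta w)\,d\mu\ge n\delta\int_U\frac{u^{2+2q/n}}{w}\,d\mu.$$
By (\ref{exponents}), $2+2q/n=2q(p+1)/p$. So H\"older's inequality gives
$$1=\Big(\int_Uu^{2q}\,d\mu\Big)^{\frac{p+1}p}\le\|w\|_p\int_U\frac{u^{2+2q/n}}{w}\,d\mu.$$
Combining the last two inequalities and undoing the normalization,
\begin{equation}\label{half}
\|u\|_{2q}^2\le\frac{M}{n\delta}\,\cE(u).
\end{equation}

Now let $u\in C_c^\infty(U)$ be arbitrary, and let $m$ be a median, so that $\{u>m\}$ and $\{u<m\}$ both have measure at most $\frac12$. Apply (\ref{half}) to $\eta_k\big(\pm(u-m)-\frac1k\big)_+$. By (\ref{cutoff}), these functions have energy at most $\cE(u)+o(1)$ as $k\to\infty$. Hence $\|(u-m)_\pm\|_{2q}^2\le CM\cE(u)$. Since $\|u-\overline u\|_{2q}\le2\|u-m\|_{2q}$, the lemma holds for $u$. The general case follows by density.
\end{proof}

\begin{lemma}\label{heat}
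For all $x,y\in U$ and $t>0$ we have $|h(x,y,t)-1|\le C(M/t)^\nu$.
\end{lemma}

\begin{proof}
This is Nash's argument \cite{Na}. The function $v=v_{x,t}=h(x,\cdot,t)-1$ lies in $W^{1,2}(U)$, has mean zero, and satisfies $\|v\|_1\le2$. Let $I(t)=\|v_{x,t}\|_2^2$, so that $I'=-2\cE(v)$. By H\"older's inequality and Lemma \ref{sobolev},
$$I^{1+1/\nu}\le\|v\|_1^{2/\nu}\,\|v\|_{2q}^2\le-CM\,I'.$$
Thus $(I^{-1/\nu})'\ge c/M$ as long as $I>0$, and so $I(t)\le C(M/t)^\nu$. Finally $h(x,y,2t)-1=\int_Uv_{x,t}\,v_{y,t}\,d\mu$, and the Cauchy-Schwarz inequality applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
By Lemma \ref{sobolev}, it remains to show that $M\le C$. Let $\psi\in\cP$ and $\psi_k=\max(\psi,-k)$. Since $\Delta\psi\ge-n$, the function $\psi-P_t\psi_k-nt$ is a subsolution of the heat equation. It is nonpositive at $t=0$, and it is negative outside the compact set $\{\psi\ge-k\}$ because $P_t\psi_k\ge-k$. By the maximum principle it is nonpositive everywhere. Letting $k\to\infty$ and using Lemmas \ref{entropy} and \ref{heat}, we get
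\begin{align*}
\psi(x)\le nt+P_t\psi(x)&=nt+\overline\psi+\int_U\big(h(x,\cdot,t)-1\big)(\psi-\overline\psi)\,d\mu\\
&\le nt+\overline\psi+C(M/t)^\nu.
\end{align*}
Take $t=M/(2n)$ and the supremum over $x$. As $\sup_U\psi=0$, this gives $|\overline\psi|\le M/2+C$. Then $\|\psi\|_p\le M/2+C$ by Lemma \ref{entropy}. Since $\psi\in\cP$ was arbitrary,
$$M\le M/2+C.$$
As $M$ is finite, $M\le2C$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

Let $Z$ be the union of $\pi^{-1}(S)$ and the exceptional set of $\pi$. The class $[\pi^*\omega]$ contains the pull-back of a K\"ahler form, so it is nef. Hence $\pi^*\omega$ satisfies (\ref{setting}) and (\ref{bounds}) with $\theta=\theta_Y$. We enlarge $Z$ as in Section \ref{secprop} and identify $U$ with its image in $X$. As explained after (\ref{cutoff}), the completion of $U$ is $\overline X$, and $W^{1,2}(U)=W^{1,2}(\overline X,d,\omega^n)$. Also $H=h/V_\omega$ on $U\times U$. Proposition \ref{mainprop} and Lemma \ref{heat}, with $M\le C$, give
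\begin{equation}\label{final}
\|u\|_{2q}^2\le C\big(\cE(u)+\|u\|_2^2\big),\qquad|h(x,y,t)-1|\le Ct^{-\nu}.
\end{equation}

\smallskip
\noindent{\it Proof of (2) and (3).} Multiply the first inequality in (\ref{final}) by $V_\omega^{1/q}$. Since $V_\omega^{1/q-1}\le A^{1-1/q}$, we obtain (2). The second inequality gives (3) on $U$, and hence on $\overline X$, in which $U$ is dense.

\smallskip
\noindent{\it Proof of (4).} The kernel of $P_t$ is bounded, so $P_t$ is a Hilbert-Schmidt operator and the spectrum is discrete. Proposition \ref{mainprop} shows that $\lambda_1>0$. For $k\ge1$,
$$ke^{-\lambda_kt}\le\sum_{j\ge1}e^{-\lambda_jt}=\int_U\big(h(x,x,t)-1\big)\,d\mu(x)\le Ct^{-\nu}.$$
Taking $t=1/\lambda_k$ gives $\lambda_k\ge ck^{1/\nu}$.

\smallskip
\noindent{\it Proof of (1).} Fix $x\in U$, and let $\beta(r)=r^{-2\nu}\mu(B(x,r))$ for $0<r\le1$. The function $u=(r-d(x,\cdot))_+$ is bounded and $1$-Lipschitz, so it lies in $W^{1,2}(U)$. By (\ref{final}),
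$$(r/2)^2\,\mu\big(B(x,r/2)\big)^{1/q}\le C\mu\big(B(x,r)\big).$$
Since $1+\nu/q=\nu$, this says that $\beta(r/2)^{1/q}\le C\beta(r)$. The number $\beta_0=\inf_{(0,1]}\beta$ is positive, because the metric is smooth near $x$ and $\nu>n$. It satisfies $\beta_0^{1/q}\le C\beta_0$, so $\beta_0\ge C^{-\nu}$. In other words,
$$\mu\big(B(x,r)\big)\ge c\,r^{2\nu}\qquad\text{for all }x\in U\text{ and }0<r\le1.$$
As $\mu(U)=1$, a $2r$-separated subset of $U$ has at most $c^{-1}r^{-2\nu}$ points. Thus $U$ is totally bounded, and $\overline X$ is compact. Given $x,y\in U$, the connectedness of $U$ provides a point at distance $j$ from $x$ for each even integer $0\le j\le d(x,y)$. These points are $2$-separated, so $d(x,y)\le2/c$. This completes the proof of Theorem \ref{mainthm}. \qed

\medskip

Finally, we recover \cite[Proposition 1.1]{GPSS3}.

\begin{corollary}\label{laplace}
Let $\omega$ be a K\"ahler metric on $Y$ satisfying (\ref{bounds}). If $v\in C^2(Y)$, $|\Delta v|\le1$ and $\overline v=0$, then $\sup_Y|v|\le C(Y,\theta,p,A,K)$.
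\end{corollary}

\begin{proof}
By Proposition \ref{mainprop}, $\|v\|_2^2\le C\cE(v)=-C\int_Yv\Delta v\,d\mu\le C\|v\|_2$, so $\|v\|_2\le C$. Since $v=P_1v-\int_0^1P_t\Delta v\,dt$, Lemma \ref{heat} with $M\le C$ gives $|v|\le C\|v\|_1+1\le C$.
\end{proof}

\end{document}
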